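\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newcommand{\eps}{\varepsilon}
\newcommand{\pa}{\partial}
\newcommand{\RR}{\mathbb R}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\osc}{osc}

\title[Sharp rates in the zero dissipation limit]{Sharp rates in the zero dissipation limit to rarefaction waves and a contact discontinuity of arbitrary strength}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the zero dissipation limit of the one-dimensional Navier--Stokes equations for a perfect gas when the Euler solution consists of two rarefaction waves and a contact discontinuity. Let $\kappa$ be the heat conductivity. For waves of arbitrary strength and any viscosity $0\le\eps\le C\kappa$, we construct global solutions that converge at the rate $\sqrt{\kappa/t}$ outside the contact layer, for all $t>0$. No family of solutions has a better rate in $\kappa$. We also find the leading term of the error at the edges of the fans. For our solutions with Riemann data smoothed on an interval of length $O(\kappa)$, this term is governed by an explicit index $k$ of the Riemann solution. It has order $\sqrt{\kappa/t}$ if $k>-1$, and it carries an extra factor $\sqrt{\ln\ln(t/\kappa)}$ if $k=-1$ and $\sqrt{\ln(t/\kappa)}$ if $k<-1$. All three cases occur. The last two are caused by reflection at a strong contact discontinuity.
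\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

In Lagrangian coordinates, a viscous and heat-conducting gas in one dimension obeys
\begin{equation}\label{NS}
\left\{\begin{aligned}
&v_t-u_x=0,\\
&u_t+p_x=\eps\Big(\frac{u_x}{v}\Big)_x,\\
&E_t+(pu)_x=\Big(\kappa\frac{\theta_x}{v}+\eps\frac{uu_x}{v}\Big)_x .
\end{aligned}\right.
\end{equation}
The unknowns are the specific volume $v>0$, the velocity $u$ and the temperature $\theta>0$. The viscosity $\eps$ and the heat conductivity $\kappa$ are constants. The gas is perfect, so its pressure, total energy and entropy are
\begin{equation}\label{gas}
p=\frac{R\theta}{v},\qquad E=c_v\theta+\frac{u^2}{2},\qquad s=c_v\ln\theta+R\ln v,\qquad c_v=\frac{R}{\gamma-1},
\end{equation}
with $R>0$ and $\gamma>1$. For $\eps=\kappa=0$, \eqref{NS} is the Euler system. We ask how fast solutions of \eqref{NS} approach a Riemann solution of the Euler system made of a 1-rarefaction wave, a contact discontinuity and a 3-rarefaction wave. Our only assumption on the coefficients is
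\begin{equation}\label{coef}
\kappa>0,\qquad 0\le\eps\le\mu_0\kappa,
\end{equation}
where $\mu_0$ is an arbitrary fixed number.

We first recall earlier work. The limit to rarefaction waves was justified by Xin \cite{Xin} for isentropic flow, and by Jiang--Ni--Sun \cite{JNS} and Xin--Zeng \cite{XZ} for \eqref{NS}. A single contact discontinuity of any strength was treated by Ma \cite{Ma} on finite time intervals and by Vasseur--Wang \cite{VW} in relative entropy. Gong--He--Liu--Wang \cite{GHLW} study weak planar contacts in three dimensions. For the superposition considered here, Huang--Wang--Yang \cite[Theorem 2.4]{HWY} took $\kappa$ comparable to $\eps$ and constructed solutions with error at most $C_h\eps^{1/5}$ on
\[
\Sigma_h=\{t\ge h,\ |x|\ge h\eps^{\alpha}\sqrt{1+t}\},\qquad h>0,\quad 0<\alpha<\tfrac12 .
\]
They require a weak contact discontinuity, unless time is restricted to a bounded interval. They also proved a version for the Boltzmann equation, which was extended to patterns with a shock in \cite{HWWY}. Huang--Jiang--Wang \cite{HJW} obtained the limit for weak waves starting from the Riemann data themselves.

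By scaling, the problem is related to large-time behavior at fixed dissipation. The weak composite wave is asymptotically stable by Huang--Li--Matsumura \cite{HLM}. Rates toward rarefaction waves were found by Hattori--Nishihara \cite{HN} for the Burgers equation and by Szepessy--Zumbrun \cite{SZ} for weak waves of strictly parabolic systems. For \eqref{NS}, Duan--Huang--Li--Xu \cite{DHLX} recently proved the rate $t^{-12/25}$ toward a single weak rarefaction wave, which rescales to $(\kappa/t)^{12/25}$. Chen \cite{Chen} obtained $t^{-1/6}$ away from the contact for a weak rarefaction--contact--shock pattern.

In this paper we prove the rate $\sqrt{\kappa/t}$ for all $t>0$ with no restriction on any of the three strengths, and we show that the power of $\kappa$ is optimal. We then determine the leading term of the error at the four edges of the fans. The answer has a threshold, for the following reason. Dissipation inside each fan emits a sound wave of size $\kappa/t$ toward the contact discontinuity. This wave is partly transmitted and partly reflected. The outgoing waves trail the inner edges of the fans, with amplitude proportional to $k\kappa/|y|$ at distance $|y|$ behind the edge. The Hopf--Cole transformation turns such a tail into $|y|^k$. When $k<-1$ this function is integrable, and a logarithm appears in the error. The logarithm can be removed by adding an incoming wave of size $\kappa/|x|$ to the initial data, and this is how we reach the rate $\sqrt{\kappa/t}$ in every case.

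The proof does not rest on an $L^2$ stability estimate for the composite wave. We use one high-order energy estimate, built on a derivative that commutes with the acoustic operator of the contact wave. The remaining steps are comparison arguments, a local energy decay estimate at the contact, and integration of the antiderivative along characteristics. Several tools are taken from earlier work. These are Kawashima's compensating functional \cite{Kaw}, the sidewise energy multiplier for a string with variable density (see \cite{CZ}), and Oleinik's one-sided estimate. The derivative correction in Section \ref{sec:point} that diagonalizes the viscosity appears in \cite{DHLX}, as do essentially the same acoustic coordinates. Hopf--Cole analysis of the fan and error waves of logarithmic mass go back to \cite{SZ}.

Our initial data are smooth. We do not treat discontinuous data, the regime $\kappa\ll\eps$, or the Boltzmann equation.

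Section 2 describes the wave profiles and states the two theorems. They are proved in Sections 3 and 4.

\section{Main results}

We write a state as $V=(v,u,\theta)$, as $P=(p,u,s)$, or as $U=(v,u,E)$. The characteristic speeds are $-c,0,c$, where $c=\sqrt{\gamma p/v}$. Fix a Riemann solution $\bar V(x/t)$ without vacuum whose constant states are, from left to right, $V_-,V_-^m,V_+^m,V_+$. They are joined by a 1-rarefaction wave, a contact discontinuity at $x=0$, and a 3-rarefaction wave. The middle states have a common pressure $p_m$ and a common velocity, which we take to be $0$ by Galilean invariance. Set
\[
a_\pm=c(V^m_\pm),\qquad b_\pm=c(V_\pm),\qquad a_0=\min(a_-,a_+).
\]
Thus $0<a_\pm<b_\pm$. The contact discontinuity may be trivial.

\subsection{Contact discontinuity}
We use the viscous contact wave of \cite{HMX}. Let $\kappa_0=(\gamma-1)/(\gamma R)$. By \cite{DP}, for any positive $v^m_\pm$ the equation $v_t=\kappa_0(\ln v)_{xx}$ has a unique self-similar solution $v^c(x/\sqrt t)$ with limits $v^m_\pm$ at $\pm\infty$. It is monotone, and it approaches its limits at a Gaussian rate together with all derivatives. Put
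\[
u^c=\kappa_0(\ln v^c)_x ,
\]
and let $s^c$ be the entropy at volume $v^c$ and pressure $p_m$. If $v^{cd}$ is the step function with values $v^m_\pm$, then
\begin{equation}\label{mass}
\int_\RR(v^c-v^{cd})\,dx=0,
\end{equation}
because this integral is both constant in time and proportional to $\sqrt t$.

\subsection{Rarefaction waves}
The fans occupy $a_\pm\le\pm x/t\le b_\pm$, and $\bar c=|x|/t$ inside them. On $\pm x>0$ we have
\[
\bar s=s_\pm,\qquad \bar u=\pm\int_{p_m}^{\bar p}\frac{dp}{c(p,s_\pm)} .
\]
Let $\beta=(\gamma-1)/(\gamma+1)$. Given real parameters $\alpha_\pm$, define
\begin{equation}\label{j}
j(r,\alpha)=\sqrt r\,\Big[\alpha+\int_r^1\Big(\frac34-(1-\beta)\zeta^\beta\Big)\zeta^{-3/2}\,d\zeta\Big],
\qquad j_\pm=j\Big(\frac{a_\pm}{b_\pm},\alpha_\pm\Big).
\end{equation}
The number $\alpha_\pm$ will measure a sound wave arriving from $\pm\infty$, and $j_\pm$ the sound wave that leaves the fan toward the contact.

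\subsection{Superposition of the three waves}
The \emph{indices} of the inner edges $x=\pm a_\pm t$ are
\begin{equation}\label{k}
k_\pm=\frac{2a_\pm j_\mp+(a_\mp-a_\pm)j_\pm}{a_++a_-}.
\end{equation}
The outer edges $x=\pm b_\pm t$ have index $0$. We write $k^0_\pm$ for the values of \eqref{k} when $\alpha_+=\alpha_-=0$. They depend only on $\gamma$ and the Riemann solution. With $\eta_+=\max(\eta,0)$ and $I_k(\eta)=\int_0^\infty\zeta^ke^{-(\eta+\zeta)^2/4}d\zeta$, set
\begin{equation}\label{Lambda}
\Lambda_k(\tau)=
\begin{cases}
\sup_{\eta\in\RR}|2I_k'(\eta)/I_k(\eta)+\eta_+|,&k>-1,\\
2\sqrt{\ln\ln\tau},&k=-1,\\
\sqrt{2(|k|-1)\ln\tau},&k<-1.
\end{cases}
\end{equation}
For $k>-1$ this is a finite positive constant, and $\Lambda_0=2/\sqrt\pi$.

Let $V^\sharp$ be the Riemann solution with its entropy jump resolved:
\[
P^\sharp(t,x)=\big(\bar p(x/t),\ \bar u(x/t),\ s^c(x/\sqrt{\kappa t})\big).
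\]
In the variables $(t/\kappa,x/\kappa)$, system \eqref{NS} has heat conductivity $1$ and viscosity $\mu=\eps/\kappa\in[0,\mu_0]$. We call this the \emph{scaled system} and again denote its variables by $(t,x)$. In these variables put
\[
\rho=\sqrt{t^2+x^2},\qquad \nu=\mu+\frac{(\gamma-1)^2}{\gamma R},\qquad m=\frac{2\nu}{\gamma+1}.
\]
Let $\mathcal J_t$ be convolution in $x$ with an even smooth mollifier supported in $[-\sqrt t,\sqrt t]$. Let $\chi=\chi(x/t)$ be a smooth cutoff equal to $1$ for $|x|\le a_0t/2$ and to $0$ for $|x|\ge3a_0t/4$. For large $t$ we define a smooth profile $\tilde V$ by
\[
\tilde P=\big(\mathcal J_t\bar p,\ \mathcal J_t\bar u+\chi u^c,\ \bar s+\chi(s^c-\bar s)\big).
\]
It equals $V_\pm$ for $\pm x\ge b_\pm t+\sqrt t$, and $|\tilde V-V^\sharp|\le Ct^{-1/2}$. Since $(\bar p,\bar u)$ is Lipschitz in $x/t$,
\begin{equation}\label{prof}
|\pa_x^n\tilde V|\le C_n\rho^{-n/2},\qquad
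|\pa_x^n\tilde V_t|+|\pa_x^{n+1}(\tilde p,\tilde u)|\le C_n\rho^{-1-n/2}\qquad(n\ge0).
\end{equation}
At distance more than $\sqrt t$ from the edges, the mollification changes $(\bar p,\bar u)$ only by $O(1/t)$.

Throughout, $\delta>0$ is a sufficiently small absolute constant and $N\ge4/\delta$ is a fixed even integer. Given $\alpha_\pm$ and $K$, we call a smooth datum $V(T,\cdot)$ at a large time $T$ \emph{admissible} if
\begin{equation}\label{data}
\begin{gathered}
|\pa_x^n(V-\tilde V)(T,x)|\le K\rho^{-1-n/2}\qquad(0\le n\le N+1),\\
P(T,x)=\Big(p_\pm+\frac{m\alpha_\pm b_\pm}{|x|},\ u_\pm-\frac{m\alpha_\pm}{x},\ s_\pm\Big)\qquad(\pm x\ge KT).
\end{gathered}
\end{equation}
If $K$ is large in terms of $\alpha_\pm$ and $\mu_0$, such data exist for all large $T$: add the two tails to $\tilde P(T)$, cut off at the scale $T$. A solution $V$ of the scaled system on $t\ge T$ gives the solution
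\begin{equation}\label{rescale}
V^{\eps,\kappa}(t,x)=V(T+t/\kappa,\,x/\kappa),\qquad t\ge0,
\end{equation}
of \eqref{NS}.

\subsection{Statement of the theorems}

\begin{theorem}\label{thm1}
Let $\bar V$ be any Riemann solution as above and let $\mu_0>0$. There are $C,c_0>0$ such that, for all $\eps,\kappa$ satisfying \eqref{coef}, system \eqref{NS} has a global smooth solution with
\begin{equation}\label{est1}
|V^{\eps,\kappa}-V^\sharp|\le C\sqrt{\frac\kappa t}\,\Big[1+\ln\Big(2+\frac t\kappa\Big)e^{-c_0x^2/(\kappa t)}\Big],
\end{equation}
and therefore
\begin{equation}\label{est2}
|V^{\eps,\kappa}-\bar V|\le C\sqrt{\frac\kappa t}+Ce^{-c_0x^2/(\kappa t)},
\end{equation}
for all $t>0$ and $x\in\RR$. Its initial value differs from the Riemann data by at most $C\kappa/|x|$. If $k^0_\pm>-1$, the initial value can be taken equal to the Riemann data for $|x|\ge C\kappa$.

The rate is optimal. No sequence of smooth solutions with \eqref{coef} and $\kappa\to0$ satisfies $V^{\eps,\kappa}-\bar V=o(\sqrt\kappa)$ uniformly on a neighborhood of the segment $\{x=b_+t,\ 1\le t\le2\}$.
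\end{theorem}

\begin{remark}
When $\kappa$ is comparable to $\eps$, \eqref{est2} gives the error $C_{h,\alpha}\,\eps^{1/2}$ on $\Sigma_h$, in place of $C_h\eps^{1/5}$ in \cite{HWY}. The contact discontinuity need not be weak. The condition $\kappa=O(\eps)$ of \cite{HWY} is dropped, and $\eps=0$ is allowed.
\end{remark}

\begin{theorem}\label{thm2}
Fix the ratio $\mu=\eps/\kappa$. Let $x=\lambda t$ be one of the four edges, $k$ its index, and $v_e=\bar v(\lambda)$. Let $\varrho>0$ be smaller than the distance from $\lambda$ to $0$ and to the other edge speeds.

{\rm(i)} Given $\alpha_\pm$ and $K$, let $T$ be sufficiently large. Every admissible datum generates a global solution, and as $t/\kappa\to\infty$ the family \eqref{rescale} satisfies
\begin{equation}\label{exact}
\sup_{|x-\lambda t|\le\varrho t}\big|c(V^{\eps,\kappa})-c(\bar V)\big|
=(1+o(1))\Big(\frac{\eps+(\gamma-1)^2\kappa/(\gamma R)}{2v_e\,t}\Big)^{1/2}\Lambda_k\Big(\frac t\kappa\Big).
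\end{equation}

{\rm(ii)} Let $\mu>0$. Let $V$ be any smooth solution of the scaled system on $t\ge0$ such that $V(0,x)=V_\pm$ for large $\pm x$ and $V-V(0)\in C([0,\infty);H^n)$ for all $n$. If
\begin{equation}\label{weak}
\sup_x|V-V^\sharp|=O(t^{-1/2+\delta/2})\qquad(t\to\infty),
\end{equation}
then $V(t/\kappa,x/\kappa)$ satisfies \eqref{exact} with $\alpha_\pm=0$.
\end{theorem}

\begin{remark}
Estimate \eqref{est1} implies \eqref{weak}. Hence, for $\mu>0$, some family $V(t/\kappa,x/\kappa)$ with data as in (ii) satisfies \eqref{est1} \emph{if and only if} $k^0_+>-1$ and $k^0_->-1$.
\end{remark}

\begin{remark}
All three cases of \eqref{Lambda} occur with $\alpha_\pm=0$. The ratios $\theta^m_\pm/\theta_\pm\in(0,1)$ and $a_+/a_-\in(0,\infty)$ can be chosen independently. For $\gamma=5/3$, formula \eqref{j} gives
\[
j_\pm=\tfrac32\Big(1-\sqrt{\theta^m_\pm/\theta_\pm}\Big)^2 .
\]
For $\theta^m_+/\theta_+=1/400$, $\theta^m_-/\theta_-=0.81$ and $a_+/a_-=19$ we get $k_+^0=-1.189875$. Weak waves have $k^0_\pm$ near $0$, so the value $-1$ occurs by continuity. For every $\gamma$ one has $-\frac12<j(r,0)<\frac32$. Therefore $k^0_\pm>-1$ whenever $\frac35\le a_+/a_-\le\frac53$, however strong the rarefaction waves are.
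\end{remark}

\noindent\textbf{Notations.} In the proofs, $C$ and $c_0$ are positive constants that may depend on $\bar V,\gamma,R,\mu_0,\alpha_\pm,K,\delta,N$. They do not depend on $\mu$, on $T$, or on the length of the time interval, unless we say so. We write
\[
f\preceq g\quad\text{or}\quad f=O_*(g)\qquad\text{if}\qquad |f|\le C\rho^{C'\delta}g
\]
with an \emph{absolute} constant $C'$. Only finitely many such constants occur, and $\delta$ is chosen so that $C'\delta<1/100$ for all of them. We put $\langle\eta\rangle=(1+\eta^2)^{1/2}$ and $Y=Y(t)=t^{3/5}$.

\section{Proof of Theorem \ref{thm1}: the optimal rate}

We work with the scaled system and set $\phi=V-\tilde V$. The existence part of Theorem \ref{thm1} reduces to the following statement.

\begin{theorem}\label{thm3}
Given $\alpha_\pm,K,\mu_0$, there is $T_0$ such that for $T\ge T_0$ and $\mu\in[0,\mu_0]$ every admissible datum generates a unique global smooth solution, and $|\phi|\le C\rho^{-1/2}\ln\rho$. If $k_\pm>-1$, then
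\begin{equation}\label{scaledest}
|V-V^\sharp|\le Ct^{-1/2}\big(\ln T+e^{-c_0x^2/t}\ln t\big).
\end{equation}
\end{theorem}

The system is symmetric hyperbolic--parabolic for each $\mu\ge0$. By the standard local theory \cite{Kaw}, there is a unique solution with $\phi\in C([T,T^*];H^n)$ for all $n$. It continues as long as $V$ stays in a compact set of states and $V_x,V_{xx}$ stay bounded. The usual energy estimates also give $\langle x\rangle^{1/2-\delta}\phi\in C([T,T^*];H^3)$. We may therefore argue by continuity from the a priori assumption
\begin{equation}\label{apriori}
|\phi|+|\phi_x|+|\phi_{xx}|\le\ell^{-1}\quad\text{on }[T,T^*]\times\RR,\qquad \ell=\rho^{1/2-\delta}.
\end{equation}
It suffices to improve \eqref{apriori} by a factor $\frac12$ when $T$ is large.

\subsection{Estimates of derivatives}

\begin{lemma}\label{lem:reg}
Under \eqref{apriori}, $\int\ell^{2N+2}\rho^{-3}|\pa_x^N\phi|^2dx\le C$. The lower bound on $T$ needed here does not depend on $K$.
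\end{lemma}

\begin{proof}
Put $\omega=\ell^{2N+2}\rho^{-3}$, $\|f\|^2=\int\omega|f|^2dx$, $X=(X^v,X^u,X^\theta)=\pa_x^N\phi$, and
\[
S_0=t^{-1}+\sum_{i\le N}\|\ell^{i-N-1}\pa_x^i\phi\|+T^{-1/4}\|X_x\|,\qquad S=S_0+\|X_x\|.
\]
To make the integrals finite, one first replaces $\rho$ by $(\rho^{-1}+\rho_1^{-1})^{-1}$ in the definition of $\ell$. No constant below depends on $\rho_1\ge T$, and we let $\rho_1\to\infty$ at the end. Note that
\[
\|\ell^{-N-1}\|=C/t,\qquad |\omega_t|+|\omega_x|\le C\omega\ell^{-2},\qquad |V_t|+|V_x|\le C\ell^{-1}.
\]
Divide $\RR$ into intervals of length comparable to $\ell$. On each of them the weights are comparable to constants. Interpolating on each interval and summing gives, for every $\vartheta>0$,
\begin{equation}\label{S0}
S_0\le(\vartheta+T^{-1/4})\|X_x\|+C_\vartheta t^{-1}.
\end{equation}

A \emph{monomial of order $n$} is a smooth function of $(\tilde V,\phi)$ times a product of factors $\pa_x^i\tilde V$ ($i\ge1$) and $\pa_x^i\phi$ ($i\ge0$), with $n$ derivatives in all. It is \emph{principal} if it contains $\pa_x^n\phi$. A monomial $\mathcal M$ of order $n$ satisfies the following bounds.
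\begin{itemize}
\item[(a)] $\|\ell^{n-N-1}\mathcal M\|\le CS_0$ if $n\le N$, or if $n=N+1$ and $\mathcal M$ is not principal.
\item[(b)] $\|\ell\mathcal M\|\le CS$, and hence $\|\mathcal M\|\le CS_0$, if $n=N+1$ and $\mathcal M$ has two factors of the form $\pa_x^i\phi$, or if $n=N+2$ and $\mathcal M$ is not principal.
\end{itemize}
To see this, bound $\pa_x^i\tilde V$ by $C\ell^{-i}$ and rescale each interval to unit length. Then apply the Gagliardo--Nirenberg inequality
\[
\|\pa^{i_1}f\cdots\pa^{i_q}f\|_{L^2}\le C\|f\|_{L^\infty}^{q-1}\|f\|_{H^{i_1+\dots+i_q}}
\]
to $f=\phi$. When all $N+2$ derivatives fall on factors $\phi$, apply it to $f=\phi_x$ instead. In both cases $|f|\le\ell^{-1}$.

\emph{Step 1: order $N$.} The system reads $V_t+A_0V_x=\mathcal V$, where
\[
A_0=\begin{pmatrix}0&-1&0\\-p/v&0&R/v\\0&p/c_v&0\end{pmatrix},\qquad
\mathcal V=\Big(0,\ \mu\Big(\frac{u_x}v\Big)_x,\ \frac1{c_v}\Big(\frac{\theta_x}v\Big)_x+\frac{\mu u_x^2}{c_vv}\Big).
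\]
The principal part of $\mathcal V$ is $B_0V_{xx}$ with $B_0=\diag(0,\mu/v,1/(c_vv))$. With $J=\pa P/\pa V$ we also have
\[
P_t+AP_x=J\mathcal V,\qquad A=\begin{pmatrix}0&c^2&0\\1&0&0\\0&0&0\end{pmatrix}.
\]
Let $\Sigma=\diag(c^{-2},1,\kappa_0\theta)$. Then $\Sigma A$ is a constant symmetric matrix. Moreover $\Sigma_0:=J^{\mathsf T}\Sigma J=\diag(p/v,1,c_v/\theta)$, and $\Sigma_0A_0$ is symmetric.

Commuting $\pa_x^N$ with $A\pa_x$ would produce the coefficient $\tilde s_x\sim t^{-1/2}$, which is too large. We use instead
\[
\mathcal T=\big(\tilde A+\diag(0,0,\tilde c)\big)\pa_x,\qquad Z=\mathcal T^N(P-\tilde P).
\]
The operator $\mathcal T$ commutes with $\tilde A\pa_x$, because the two agree on the $(p,u)$ block and $\tilde A$ vanishes on the $s$ block. Since $N$ is even, the leading part of $\mathcal T^N$ is the scalar operator $\tilde c^N\pa_x^N$. Apply $\mathcal T^N$ to
\[
(\pa_t+\tilde A\pa_x)(P-\tilde P)=J\mathcal V-\big((c^2-\tilde c^2)u_x,0,0\big)-\tilde P_t-\tilde A\tilde P_x .
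\]
We obtain
\[
Z_t+\tilde AZ_x=\tilde c^NJB_0X_{xx}+r_0,\qquad \|\ell r_0\|\le CS.
\]
Indeed, each term of $r_0$ is either covered by (b), or is a monomial of order $N-i$ times $\pa_x^i\tilde V_t$ or $\pa_x^{i+1}(\tilde p,\tilde u)$. The latter factors are $O(\ell^{-i-2})$ by \eqref{prof}, so (a) applies.

By (a), $\|\ell^{-1}Z\|+\|Z_x-\tilde c^NJX_x\|\le CS_0$. Multiply the equation for $Z$ by $\omega\tilde\Sigma Z$ and integrate the viscous term by parts. For $\mathcal E_1=\int\omega Z\cdot\tilde\Sigma Z\,dx$ this gives
\begin{equation}\label{E1}
\mathcal E_1'+c_0\|X^\theta_x\|^2\le CS_0S.
\end{equation}

\emph{Step 2: order $N+1$.} By (a) and (b),
\[
X_t+A_0X_x=B_0X_{xx}+r_1,\qquad X_{xt}+A_0X_{xx}=\big(B_0(X_{xx}+r_2)\big)_x+r_3,
\]
with $\|r_i\|\le CS_0$. Multiplying the second equation by $\omega\Sigma_0X_x$, we get for $\mathcal E_2=\int\omega X_x\cdot\Sigma_0X_x\,dx$
\begin{equation}\label{E2}
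\mathcal E_2'+c_0\|B_0^{1/2}X_{xx}\|^2\le CS_0S.
\end{equation}
Let $\mathcal K=\|X_x^\theta\|+\|B_0^{1/2}X_{xx}\|$. The first equation and one integration by parts give
\begin{align*}
\frac d{dt}\int\omega X^\theta X^u_x\,dx&\le-c_0\|X^u_x\|^2+C\mathcal K(\mathcal K+S)+CS_0S,\\
-\frac d{dt}\int\omega X^uX^v_x\,dx&\le-c_0\|X^v_x\|^2+\|X^u_x\|^2+C\mathcal K(\mathcal K+S)+CS_0S.
\end{align*}
Hence $\mathcal E_3=\int\omega(X^\theta X^u_x-\vartheta_1X^uX^v_x)\,dx$, with $\vartheta_1$ small, satisfies
\begin{equation}\label{E3}
\mathcal E_3'+c_0\|X_x\|^2\le C\mathcal K^2+CS_0S.
\end{equation}

\emph{Step 3.} Put $\mathcal E=\mathcal E_1+\mathcal E_2+\vartheta_2\mathcal E_3$ with $\vartheta_2$ small. From \eqref{S0}--\eqref{E3}, $\mathcal E'\le Ct^{-2}$ when $T$ is large. Also $\mathcal E(T)\le C$ by \eqref{data}. The difference $Z-\tilde c^NJX$ is a sum of non-principal monomials of order $N$. The argument for (a) and \eqref{S0}, one order lower, gives
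\[
\|X\|\le C\|Z\|+C\|\ell^{-N}\|\le C\|Z\|+C.
\]
Thus $\mathcal E\ge c_0\|X\|^2-C$, and the lemma follows.
\end{proof}

On an interval $I$ of length $h$ one has, for $i<n$,
\[
h^i\sup_I|\pa_x^if|\le C\big(h^{-1/2}\|f\|_{L^2(I)}+h^{n-1/2}\|\pa_x^nf\|_{L^2(I)}\big).
\]
Take $f=\phi$, $n=N$ and $h=\rho^{1/2-2\delta}$. Since $N\delta\ge4$, we get $|\pa_x^i\phi|\le C\ell^{-1}h^{-i}$ for $i<N$. In particular,
\begin{equation}\label{deriv}
\pa_x^i\phi\preceq\rho^{-(1+i)/2}\qquad(0\le i\le5).
\end{equation}
Any smooth function $f$ of $(V,\tilde V)$ now satisfies $|\pa_x^{N-1}f|\le Ch^{1-N}$. We use the same inequality again with $n=N-1$, on an interval $I$ of length $\rho^{1/2-3\delta}$. This gives
\begin{equation}\label{interp}
\sup_I\big(|f|+|I|\,|f_x|\big)\le C\big(|I|^{-1/2}\|f\|_{L^2(I)}+\rho^{-3}\big).
\end{equation}
The same bound holds after an affine function of $x$ is subtracted from $f$.

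\subsection{Pointwise estimates}\label{sec:point}
The system is invariant under $(x,u)\mapsto(-x,-u)$. We therefore state estimates for $x>0$ and write $a=a_+$, $b=b_+$. Put $\mathsf c(p)=c(p,s_+)$ and $g(p)=\int_{p_m}^p dp/\mathsf c$. Near the right rarefaction curve we use the coordinates $W=(z,\sigma,w)$, where
\[
z=u-g(p),\qquad \sigma=s-s_+,\qquad w=\mathsf c\circ g^{-1}\Big(\frac{u+g(p)}2\Big).
\]
The Riemann solution is $\bar W=(0,0,\bar c)$, and $\mathsf c(p)=w+O(z)$. For $x\ge t^{1/2+\delta}$ the tail of the contact wave is smaller than any power of $\rho^{-1}$. In this region, therefore,
\[
|W-\bar W|\le C\rho^{-1/2+\delta},\qquad \pa_x^iW\preceq\rho^{-(1+i)/2}\quad(1\le i\le5).
\]
The system takes the form
\[
W_t+\mathsf AW_x=\mathsf B(W)W_{xx}+\mathsf Q(W)(W_x,W_x)+\sigma\,\mathsf N(W)W_x .
\]
Here $\mathsf A=\diag(\lambda_1,\lambda_2,\lambda_3)=\diag(-\mathsf c,0,\mathsf c)$, the coefficients are smooth, and the second row of $\mathsf N$ vanishes. At $\sigma=0$ the diagonal entries $D_i$ of $\mathsf B$ are $\nu/(2v)$, $\kappa_0/v$, $\nu/(2v)$. They are thus bounded below in our region.

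Set $\mathsf K_{ii}=0$ and $\mathsf K_{in}=-\mathsf B_{in}/(\lambda_i-\lambda_n)$ for $i\ne n$. Then $\mathsf B+[\mathsf A,\mathsf K]=\diag(D_i)$. Consequently $\hat W=W+\mathsf KW_x=W+O_*(\rho^{-1})$ satisfies
\begin{equation}\label{normal}
\hat W_t+\mathsf A\hat W_x-\diag(D_i)\hat W_{xx}=\sigma\,\mathsf NW_x+\mathsf R,\qquad
\mathsf R\preceq\rho^{-2},\quad \mathsf R_x\preceq\rho^{-5/2}.
\end{equation}
The bounds hold because each term of $\mathsf R$ contains $W_{xxx}$, or $\sigma W_{xx}$, or two differentiated factors.

Let $d=\sqrt t+\min(|x-at|,|x-bt|)$, $\pi=p-p_m$ and $\psi=u-u^c$.

\begin{lemma}\label{lem:point}
Under \eqref{apriori},
\begin{align}
&z\preceq\rho^{-1},\qquad\sigma\preceq x^{-1},\qquad w-\bar c\preceq d^{-1}&&\text{for }x\ge t^{1/2+2\delta},\label{p1}\\
&|\pi|+|\psi|\preceq t^{-1}&&\text{for }|x|\le a_0t/2,\label{p2}\\
&\hat w_x\le C/t&&\text{for }at/2\le x\le2bt.\label{p3}
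\end{align}
The $x$-derivatives of the quantities in \eqref{p1} for $x\ge Y$, and of $\pi,\psi$ for $|x|\le Y$, obey the same bounds with an additional factor $\rho^{-1/2}$.
\end{lemma}

\begin{proof}
In each comparison argument below, $\iota$ is a sufficiently large absolute multiple of $\delta$. At $t=T$, the function being estimated is $O_*(\rho^{-1})$ on the region considered, by \eqref{data}.

\emph{Step 1: the entropy.} On $x\ge t^{1/2+\delta}$, the function $\Psi_1=t^\iota x^{\iota-1}$ satisfies
\[
(\pa_t-D_2\pa_x^2)\Psi_1\ge(\iota/t-C/x^2)\Psi_1\ge c_0\rho^{2\iota-2}.
\]
Moreover $|\hat\sigma|\le C\Psi_1$ on the parabolic boundary. The second row of \eqref{normal} and the maximum principle give $\sigma\preceq x^{-1}$.

\emph{Step 2: the incoming sound wave.} Let $\mathcal L=\pa_t-\mathsf c\pa_x-D_1\pa_x^2$. By Step 1, $\mathcal L\hat z\preceq(\rho x)^{-1}$. Put
\[
\Psi_2=x^{-\iota}(x+at/2)^{2\iota-1},\qquad \Psi_3=(t^{1/2+\delta}/x)^{1/\delta}.
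\]
Since $\mathsf c\ge a/2$ and $x$ is large, $\mathcal L\Psi_2\ge c_0\rho^{\iota-1}/x$ and $\mathcal L\Psi_3\ge0$. On the lateral boundary $\Psi_3=1$. Hence $|\hat z|\le C(\Psi_2+\Psi_3)$. For $x\ge t^{1/2+2\delta}$ we have $\Psi_3\le C/\rho$, and so $z\preceq\rho^{-1}$ there.

\emph{Step 3: passage through the contact layer.} Fix $t_0$, and put
\[
L=2t_0^{1/2+2\delta},\qquad t_1=\max(T,\,t_0-t_0^{1/2+3\delta}),\qquad c_*(x)=\tilde c(t_0,x).
\]
The pressure satisfies $p_t+c^2u_x=\frac{\gamma-1}v[(\theta_x/v)_x+\mu u_x^2/v]$. The contact wave satisfies this equation without the last term. By \eqref{deriv}, on $[t_1,t_0]\times[-L,L]$ we therefore have
\[
\pi_t+c_*^2\psi_x=O_*(t^{-3/2}),\qquad \psi_t+\pi_x=O_*(t^{-3/2}).
\]
For $e=\frac12(\psi^2+\pi^2/c_*^2)$ it follows that
\[
e_t+(\pi\psi)_x=O_*(t^{-3/2})\sqrt e,\qquad
\Big(\frac{\pi\psi}{c_*^2}\Big)_t+e_x=-\frac{c_*'}{c_*^3}\pi^2+O_*(t^{-3/2})\sqrt e .
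\]
Step 2 and its mirror image give $\pi\mp c_*\psi\preceq t^{-1}$ at $x=\pm L$. Thus $\pm\pi\psi\ge c_0e-O_*(t^{-2})$ at these points.

Define $\mathsf q$ by $\mathsf q'=1/L+2|c_*'/c_*|\mathsf q$ and $\mathsf q(-L)=0$. Since $c_*$ is monotone, $0\le\mathsf q\le C$ for a contact of any strength. For small $\vartheta$, the functional $\mathcal F=\int_{-L}^L(e-\vartheta\mathsf q\,\pi\psi/c_*^2)\,dx$ is comparable to $\int_{-L}^Le\,dx$, and the two identities give
\[
\mathcal F'+c_0\mathcal F/L\le O_*(t^{-2}).
\]
If $t_1=T$, then $\mathcal F(t_1)\le CLt_0^{-2}$ by \eqref{data}. Otherwise the initial value is damped by the factor $\exp(-c_0t_0^\delta)$. In both cases $\mathcal F(t_0)\preceq Lt_0^{-2}$. By \eqref{interp}, estimate \eqref{p2} holds for $|x|\le t^{1/2+2\delta}$.

\emph{Step 4: the outgoing sound wave.} Steps 1 and 2 turn the third row of \eqref{normal} into
\begin{equation}\label{burgers}
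\hat w_t+\hat w\hat w_x-D_3\hat w_{xx}=\mathsf R_3\preceq(\rho x)^{-1}\qquad(x\ge t^{1/2+2\delta}).
\end{equation}
Remove from this region the points within distance $t^{1/2+2\delta}$ of an edge. On each of the three remaining parts, $f=\hat w-\bar c$ satisfies
\[
\mathcal Lf=\mathsf R_3,\qquad \mathcal L=\pa_t+\hat w\pa_x+\bar c_x-D_3\pa_x^2 .
\]
Let $d_e$ be the distance to an edge adjacent to the part. Then $(\pa_t+\bar c\pa_x+\bar c_x)d_e^{-1}=0$, both in the fan and in the constant states. Since $d_e\ge c_0\rho^{1/2+2\delta}$ and $|f|\le C\rho^{-1/2+\delta}$,
\[
\mathcal L\frac{x^\iota}{d_e}\ge\frac{x^\iota}{d_e}\Big[\frac{\iota\hat w}x-\frac{C|f|}{d_e}-\frac C{d_e^2}-\frac C{x^2}\Big]\ge\frac{c_0\rho^{\iota/2}}{\rho x}.
\]
A multiple of the sum of these barriers over the adjacent edges dominates $|f|$ on the parabolic boundary. At $x=t^{1/2+2\delta}$ this uses Step 3. Hence $w-\bar c\preceq d^{-1}$ on the three parts. In the removed strips this bound already follows from \eqref{apriori}. This proves \eqref{p1} and the rest of \eqref{p2}. The derivative bounds follow from \eqref{interp}, and from \eqref{deriv} within distance $\sqrt t$ of an edge.

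\emph{Step 5: the one-sided bound.} On $at/2\le x\le2bt$ we now have $(\mathsf R_3)_x\preceq t^{-5/2}$. So $f=\hat w_x$ satisfies
\[
f_t+\hat wf_x+f^2-(D_3f_x)_x=O_*(t^{-5/2}).
\]
It is $O_*(t^{-3/2})$ on the lateral boundary and $O(1/T)$ initially. For large $C$, the function $C/t$ is a supersolution. This proves \eqref{p3}.
\end{proof}

\subsection{The antiderivative outside the layers}
Write the scaled system as $U_t+F(U)_x=(B(U)U_x)_x$. Since $\bar U$ is a weak solution of the Euler system, we can define $\Phi=(\Phi^v,\Phi^u,\Phi^E)$ by
\[
\Phi_x=U-\bar U,\qquad \Phi_t=F(\bar U)-F(U)+B(U)U_x,\qquad \Phi(T,Y(T))=0.
\]
By \eqref{mass} and \eqref{data}, $\Phi(T,-Y(T))=O(1)$. So the mirror image $(-\Phi^v,\Phi^u,-\Phi^E)(t,-x)$ can be treated in the same way as $\Phi$. By Lemma \ref{lem:point}, for $x\ge Y$,
\begin{equation}\label{Phi}
\Phi_t+F'(\bar U)\Phi_x=B(\bar U)\bar U_x+\mathcal R,\qquad \mathcal R\preceq\frac{\rho^{-1/2}}{\min(x,d)}.
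\end{equation}
Integrating first from $(T,2bt)$ to $(t,2bt)$ and then in $x$, we also get the rough bound
\begin{equation}\label{rough}
\Phi\preceq1\qquad(Y\le x\le2bt).
\end{equation}

Left eigenvectors of $F'(U)$ for the eigenvalues $-c,0,c$ are
\[
l_1=l_2-(c,1,0),\qquad l_2=\frac{\gamma-1}{vc}(p,-u,1),\qquad l_3=l_2+(-c,1,0).
\]
As differential forms, $l_1=dp/c-du$ and $l_3=dp/c+du$. In the fan, let a prime denote $d/d\xi$, where $\xi=x/t=\bar c$. There $\bar u'=2\bar v/(\gamma+1)$, $\bar p'=\xi\bar u'$, and $\bar v\xi$ is a constant multiple of $\xi^\beta$. These relations give
\begin{equation}\label{ode}
\begin{gathered}
\xi l_2'=\beta l_2-2\beta l_3,\qquad \xi l_1'=\tfrac12l_1+(\beta-1)l_2+(\tfrac12-2\beta)l_3,\\
l_3\cdot\bar U'=\frac{4\bar v}{\gamma+1},\qquad l_3\cdot B(\bar U)\bar U'=m .
\end{gathered}
\end{equation}
The two differential equations in \eqref{ode} are also satisfied by the scalar functions
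\[
m_1(\xi)=2m\,j(\xi/b,\alpha_+),\qquad m_2(\xi)=2m\big(1-(\xi/b)^\beta\big),\qquad m_3=m .
\]
Put $\Phi_i=l_i(\bar U)\cdot\Phi$. We call a function of $t$ \emph{settled} if it is bounded by $C\ln T$ and, in case \eqref{apriori} holds for all $t\ge T$, has a finite limit as $t\to\infty$.

\begin{lemma}\label{lem:Phi}
The following three functions are settled:
\[
\Phi_3(t,bt+Y),\qquad \Phi_3(t,at-Y)+2mk_+\ln Y,\qquad \Phi_2(t,Y)-m_2(a)\ln Y.
\]
\end{lemma}

\begin{proof}
We integrate \eqref{Phi} backward along characteristics of $\bar U$. In the constant states, $\Phi_i$ changes along an $i$-characteristic only by the integral of $l_i\cdot\mathcal R$. For the segments used in Steps 1, 3 and 4, ending at time $t$, this integral is $O(t^{-1/20})$. Indeed, a piece transversal to the nearest of the rays $x=0,at,bt$ lies in $\rho\ge c_0Y(t)$ and contributes $O_*(Y^{-1/2})$. A piece on which $\min(x,d)\ge c_0Y(t)$ contributes $O_*(t^{1/2}/Y)$.

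In Steps 2--4, a transversal characteristic in the fan, or a characteristic in the middle state, may reach the initial line before the curve named. In that case we stop at the initial line. All values and logarithms involved are then $O(\ln T)$, and this happens only for a bounded range of $t$.

\emph{Step 1: ahead of the fan.} By \eqref{data}, the functions $\Phi_1(T,x)-2m\alpha_+\ln x$, $\Phi_2(T,x)$ and $\Phi_3(T,x)$ are $O(\ln T)$ for $x\ge Y(T)$, and they converge as $x\to\infty$. Following characteristics back to $t=T$ shows that
\[
\Phi_3(t,bt+Y)\qquad\text{and}\qquad \Phi_i(t,bt)-m_i(b)\ln t\quad(i=1,2)
\]
are settled.

\emph{Step 2: the fan.} Let $\Theta_i(t,\xi)=\Phi_i(t,\xi t)-m_i(\xi)\ln t$. By \eqref{ode}, $\pa_t\Theta_3=l_3\cdot\mathcal R$. This is $O_*(t^{-11/10})$ once the ray $x=\xi t$ is at distance at least $Y$ from both edges. Before that time $\dist(\xi,\{a,b\})\le t^{-2/5}$, and we use \eqref{rough}. Thus $\Theta_3$ converges for each $\xi\in(a,b)$, and
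\begin{equation}\label{dom}
|\Theta_3|\le C\ln T+C\dist(\xi,\{a,b\})^{-1/2}.
\end{equation}

For $i=1,2$, the $i$-characteristics have speeds $\bar\lambda_1=-\xi$ and $\bar\lambda_2=0$. They cross the fan between comparable times and are dilates of one another. Parametrize them by $\xi$. Then \eqref{Phi} and \eqref{ode} give
\[
\xi\frac{d\Theta_2}{d\xi}=\beta\Theta_2-2\beta\Theta_3+\xi G_2,\qquad
\xi\frac{d\Theta_1}{d\xi}=\tfrac12\Theta_1+(\beta-1)\Theta_2+(\tfrac12-2\beta)\Theta_3+\xi G_1,
\]
where
\[
G_i=\frac{l_i\cdot B\bar U'-m_i+t\,l_i\cdot\mathcal R}{\bar\lambda_i-\xi},\qquad \int t|\mathcal R|\,d\xi\preceq t^{-1/2}.
\]
Apart from the term with $\mathcal R$, the function $G_i$ depends only on $\xi$. Solve these linear equations from $\xi=b$, first for $\Theta_2$ and then for $\Theta_1$. The right side of \eqref{dom} is integrable in $\xi$. By Step 1 and dominated convergence, $\Theta_2(\cdot,\xi)$ and $\Theta_1(\cdot,\xi)$ are settled, with a bound uniform in $\xi\in[a,b]$.

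\emph{Step 3: from the fan to the contact.} The backward 1-characteristic from $(t,Y)$ meets the inner edge at time $(t+Y/a)/2$. The backward 2-characteristic meets it at time $Y/a$. Hence $\Phi_1(t,Y)-2mj_+\ln t$ and $\Phi_2(t,Y)-m_2(a)\ln Y$ are settled.

\emph{Step 4: reflection and transmission.} Let $\Phi_i^+=\Phi_i(t,Y)$, and let $\Phi_i^-$ be the same quantity for the mirror image. Put $\Phi^*=(\gamma-1)\Phi^E-p_m\Phi^v$. The formulas for $l_i$ give
\[
\Phi^\pm_3-\Phi^\pm_1=2\Phi^u(t,\pm Y),\qquad \Phi^\pm_3+\Phi^\pm_1=\pm\frac{2a_\pm}{\gamma p_m}\Phi^*(t,\pm Y).
\]
On $|x|\le Y$, estimate \eqref{p2} gives $\Phi^u_x=u^c+O_*(t^{-1})$ and $\Phi^*_x=\pi v+\frac{\gamma-1}2u^2\preceq t^{-1}$. Also $\int_\RR u^cdx$ is constant. Therefore
\[
(\Phi_3^+-\Phi_1^+)-(\Phi_3^--\Phi_1^-)\qquad\text{and}\qquad
\frac{\Phi_3^++\Phi_1^+}{a_+}+\frac{\Phi_3^-+\Phi_1^-}{a_-}
\]
are settled. The numbers \eqref{k} are the unique solution of
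\[
k_++j_+=k_-+j_-,\qquad \frac{j_+-k_+}{a_+}+\frac{j_--k_-}{a_-}=0 .
\]
By Step 3 on both sides, $\Phi_3^\pm+2mk_\pm\ln t$ are settled. Finally, the backward 3-characteristic from $(t,at-Y(t))$ meets the curve $x=Y(\tau)$ at a time $\tau\sim Y(t)/a$. This gives the remaining assertion.
\end{proof}

\subsection{The contact layer}

\begin{lemma}\label{lem:contact}
For $|x|\le Y/2$, we have $|\phi|\le Ct^{-1/2}(\ln T+e^{-c_0x^2/t}\ln t)$.
\end{lemma}

\begin{proof}
On $|x|\le Y$ set
\[
\Gamma=\frac{\gamma-1}{\gamma p_m}(\Phi^E+p_m\Phi^v)-\int_{-\infty}^x(v^c-v^{cd})\,dx' .
\]
Then $\Gamma$ is smooth, and
\[
\Gamma_x=v-v^c+\frac{\pi v}{\gamma p_m}+\frac{(\gamma-1)u^2}{2\gamma p_m},\qquad
\Gamma_t=\frac{\gamma-1}{\gamma p_m}\Big(\frac{\theta_x+\mu uu_x}v-\pi u\Big)-u^c .
\]
We have $R\theta_x/v=p_x+p(\ln v)_x$. By \eqref{deriv} and Lemma \ref{lem:point}, $\Gamma_t=\kappa_0(\ln v-\ln v^c)_x+O_*(t^{-3/2})$. Linearizing the logarithm gives
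\[
\mathcal L\Gamma:=\Gamma_t-\kappa_0(\Gamma_x/v^c)_x=O_*(t^{-3/2}).
\]
At $t=T$ we have $|\Gamma|+T^{1/2}|\Gamma_x|+T|\Gamma_{xx}|\le C$. By Lemma \ref{lem:Phi} and \eqref{mass}, $\Gamma(t,\pm Y)=\gamma_\pm\ln Y+O(\ln T)$ with bounded constants $\gamma_\pm$. The maximum principle gives $|\Gamma|\le C\ln t$.

Next consider $K_1\sqrt t\le\pm x\le Y$, where $|v^c_x|\le C/|x|$. If $c_0$ is small and $K_1$ is large, then
\[
|\mathcal L\ln|x||\le Cx^{-2},\qquad \mathcal L(t/x^2)\ge\tfrac12x^{-2},\qquad \mathcal L(e^{-c_0x^2/t}\ln t)\ge0 .
\]
We use these barriers, together with $T^{-1/4}-t^{-1/4}$ for the source term, and obtain
\[
\big|\Gamma-\gamma_\pm\ln|x|\big|\le C\ln T+Ce^{-c_0x^2/t}\ln t .
\]
For $|x|\le Y/2$, rescale $Q=[\max(T,t/2),t]\times[x-\sqrt t,x+\sqrt t]$ parabolically. The rescaled coefficients are uniformly smooth. The local $W^{2,1}_4$ estimate \cite[Chapter IV]{LSU}, up to the initial line if necessary, gives $\sqrt t\,|\Gamma_x(t,x)|\le C(1+\osc_Q\Gamma)$. The two bounds on $\Gamma$ and \eqref{p2} now prove the lemma, with a smaller $c_0$.
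\end{proof}

\subsection{The layers at the edges}\label{sec:edge}
Fix an edge $x=\lambda t$ with $\lambda\in\{a,b\}$, index $k$ and state $U_e=\bar U(\lambda)$. Put
\[
D=\frac\nu{2v_e},\qquad l=\frac Dm\,l_3(U_e),\qquad \mathbf r=\bar U'(\lambda),
\]
where the derivative is taken from inside the fan. By \eqref{ode}, $l\cdot\mathbf r=1$ and $l\cdot B(U_e)\mathbf r=D$. Differentiating $F'(\bar U)\bar U'=\xi\bar U'$ gives $l\cdot F''(U_e)(\mathbf r,\mathbf r)=1$.

Let $y=x-at$ at the inner edge and $y=bt-x$ at the outer edge, so that the fan lies in $y>0$. On $|y|\le Y$ define
\[
H(t,y)=l\cdot\Phi+\int_{\lambda t}^xl\cdot(\bar U-U_e)\,dx'=l\cdot\Phi+\frac{y_+^2}{2t}+O(t^{-1/5}).
\]
In the variables $(t,x)$, its derivatives are $H_x=q:=l\cdot(U-U_e)$ and $H_t=l\cdot(F(U_e)-F(U)+B(U)U_x)$. Here $|w-\lambda|\le Ct^{-2/5}$. By Lemma \ref{lem:point},
\[
U-U_e=(w-\lambda)\mathbf r+O(t^{-4/5}),\qquad U_x=w_x\mathbf r+O_*(t^{-7/5}).
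\]
Taylor expansion of $F$ and $B$ therefore gives, in the variables $(t,y)$,
\begin{equation}\label{HJ}
H_t+\tfrac12H_y^2-DH_{yy}=O(t^{-6/5}).
\end{equation}
Put
\[
\eta=\frac y{\sqrt{Dt}},\qquad f(t,\eta)=\frac1D\Big(H-\frac{y_+^2}{2t}\Big).
\]
The same expansions give
\begin{equation}\label{ferr}
|c(V)-\bar c|=\sqrt{D/t}\,|f_\eta|+O(t^{-4/5}),\qquad |V-\bar V|\le Ct^{-1/2}|f_\eta|+Ct^{-4/5}.
\end{equation}
Since $q=\hat w-\lambda+O(t^{-4/5})$, estimate \eqref{p3} yields
\begin{equation}\label{semi}
f_\eta(\eta')-f_\eta(\eta)\le C(\eta'-\eta)+Ct^{-3/10}\qquad(\eta'>\eta).
\end{equation}
Integrating \eqref{semi} over $[\eta-h,\eta]$ and over $[\eta,\eta+h]$, we find
\begin{equation}\label{SC}
|f_\eta(\eta)|\le h^{-1}\max_\pm|f(\eta\pm h)-f(\eta)|+Ch+Ct^{-3/10}.
\end{equation}

We compare $H$ with a Hopf--Cole solution. Let $\zeta_0=0$ if $k>-1$, and $\zeta_0=(Dt)^{-1/2}$ if $k\le-1$. Set
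\[
I=\int_{\zeta_0}^\infty\zeta^ke^{-(\eta+\zeta)^2/4}d\zeta,\qquad \varphi=t^{k/2}I,\qquad H^k=-2D\ln\varphi .
\]
Up to a constant factor, $\varphi$ is the solution of $\varphi_t=D\varphi_{yy}$ whose datum is $|y|^k$ restricted to $y<0$, respectively to $y<-1$. Hence $H^k$ solves \eqref{HJ} with right side zero.

If $k>-1$, then $I=I_k$. Laplace's method gives $I_k\sim\sqrt{4\pi}|\eta|^k$ as $\eta\to-\infty$ and $I_k\sim\mathrm{const}\cdot\eta^{-k-1}e^{-\eta^2/4}$ as $\eta\to+\infty$, with the corresponding expansions for two derivatives. In particular, $(\ln I_k)''$ is bounded, and
\[
f_k:=-2\ln I_k-\eta_+^2/2\qquad\text{satisfies}\qquad f_k'(\eta)\to0\quad(|\eta|\to\infty).
\]

If $k\le-1$, write $\Lambda=\Lambda_k(t)$. For $|y|\le2Y$ we have
\begin{equation}\label{Iasym}
I\asymp e^{(\Lambda^2-\eta^2)/4}+\langle\eta\rangle^k\mathbf 1_{\eta<0}.
\end{equation}
To see this, split the integral at $\zeta=1/\langle\eta\rangle$. The first part is comparable to $e^{-\eta^2/4}\int_{\zeta_0}^{1/\langle\eta\rangle}\zeta^kd\zeta$. The last integral is comparable to $\ln t$ if $k=-1$ and to $t^{(|k|-1)/2}$ if $k<-1$, that is, to $e^{\Lambda^2/4}$. The second part is comparable to $\langle\eta\rangle^k$ for $\eta<0$. For $\eta\ge0$ it is at most $C\langle\eta\rangle^{-k-1}e^{-\eta^2/4}$, which is bounded by a multiple of the first part.

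For every $k$, the ratio $\varphi(t,-Y)/Y^k$ tends to a positive limit, and $|H^k-y_+^2/(2t)|\le C\ln t$ on $|y|\le2Y$. Also $H^k_{yy}\le1/t$, because $e^{\eta^2/4}I$ is log-convex in $\eta$. The argument for \eqref{SC} with $h=1$ gives
\begin{equation}\label{drift}
|H^k_y-y_+/t|\le Ct^{-1/2}\ln t\qquad(|y|\le Y).
\end{equation}

\begin{lemma}\label{lem:edge}
The difference $\Delta=H-H^k$ satisfies $|\Delta|\le C\ln T$ for $-Y\le y\le t^{7/12}$, and $\Delta(t,-Y)$ is settled. For $|y|\le t^{11/20}$ we have $|V-\bar V|\le Ct^{-1/2}\ln t$. If $k>-1$, the factor $\ln t$ can be replaced by $\ln T$.
\end{lemma}

\begin{proof}
At $y=-Y$ we have $H=(D/m)\Phi_3$, so $\Delta(t,-Y)$ is settled by Lemma \ref{lem:Phi}. At $y=Y$ we have $\Delta\preceq1$ by \eqref{rough}. At $t=T$ we have $|\Delta|\le C\ln T$. By \eqref{HJ},
\[
\mathcal L\Delta=O(t^{-6/5}),\qquad \mathcal L=\pa_t+\tfrac12(H_y+H_y^k)\pa_y-D\pa_y^2 .
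\]
The drift is $y_+/t+O(t^{-1/2+\delta})$ by \eqref{apriori} and \eqref{drift}. The function $\Psi=y_+^3t^{-7/4}$ equals $t^{1/20}$ at $y=Y$, and
\begin{equation}\label{Psi}
\mathcal L\Psi\ge t^{-7/4}\Big[\frac{5y_+^3}{4t}-Ct^{-1/2+\delta}y_+^2-Cy_+\Big]\ge-Ct^{-5/4+3\delta}\ge-Ct^{-6/5}.
\end{equation}
The maximum principle gives $|\Delta|\le C\ln T+C\Psi+C(T^{-1/5}-t^{-1/5})$. This proves the bound on $\Delta$.

It follows that $|f|\le C\ln t$ for $|y|\le2t^{11/20}$. If $k>-1$, then
\begin{equation}\label{fk}
f=f_k(\eta)-k\ln t+\Delta/D,
\end{equation}
and $f_k$ is Lipschitz. In both cases the bound on $V-\bar V$ follows from \eqref{SC} with $h=1$ and from \eqref{ferr}.
\end{proof}

\subsection{End of the proof}

\begin{proof}[Proof of Theorem \ref{thm3}]
Lemma \ref{lem:contact} covers $|x|\le Y/2$, and Lemma \ref{lem:edge} covers the points within distance $t^{11/20}$ of an edge. Everywhere else, \eqref{p1} gives
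\begin{equation}\label{outer}
V-\bar V\preceq\rho^{-11/20}.
\end{equation}
Hence $|\phi|\le C\rho^{-1/2}\ln\rho$. By \eqref{deriv}, $|\phi_x|+|\phi_{xx}|\preceq\rho^{-1}$. For large $T$ these bounds improve \eqref{apriori} by a factor $\frac12$. The solution is therefore global, and all the estimates above hold for $t\ge T$. If $k_\pm>-1$, the same three estimates give \eqref{scaledest}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
If $k_\pm^0>-1$, take $\alpha_\pm=0$. Otherwise choose $\alpha_\pm$ in \eqref{j} so that $j_\pm=0$; then $k_\pm=0$. Fix $K$ and $T$, independently of $\mu$, and choose admissible data. Estimate \eqref{scaledest} gives \eqref{est1} for the family \eqref{rescale}. Indeed, for $t\ge\kappa$ the time shift changes $V^\sharp$ by $O(\kappa/t)$, and for $t\le\kappa$ the estimate holds because $V$ is bounded. Estimate \eqref{est2} and the assertions about the initial values follow.

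It remains to prove optimality. Let $\Upsilon(\zeta)=\zeta-1-\ln\zeta$ and
\[
\mathcal H=\tfrac12(u-u_+)^2+R\theta_+\Upsilon(v/v_+)+c_v\theta_+\Upsilon(\theta/\theta_+).
\]
Smooth solutions of \eqref{NS} satisfy
\begin{equation}\label{entropy}
\mathcal H_t+\big((p-p_+)(u-u_+)\big)_x+\frac{\theta_+}{v\theta}\Big(\eps u_x^2+\kappa\frac{\theta_x^2}\theta\Big)
=\Big(\eps\frac{(u-u_+)u_x}v+\kappa\frac{(\theta-\theta_+)\theta_x}{v\theta}\Big)_x .
\end{equation}
Suppose that a sequence of solutions has error $o(\sqrt\kappa)$ near the given segment. We may assume that $\mu=\eps/\kappa$ converges. Take $l,\mathbf r$ at the edge $\lambda=b$, and put $y=(x-bt)/\sqrt\kappa$. Then $(U-U_+)/\sqrt\kappa\to q\,\mathbf r$ locally uniformly in $(t,y)$, where $q=\min(y,0)/t$.

Testing \eqref{entropy} with the square of a cutoff function of $(t,y)$ gives
\[
\iint(\mu u_x^2+\theta_x^2)\,dy\,dt\le C\kappa^{-1/2}
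\]
on compact subsets of $(1,2)\times\RR$. So in the viscous flux $(0,\mu u_x/v,(\theta_x+\mu uu_x)/v)$ we may freeze the coefficients at $U_+$, with an error $O(\kappa^{1/4})$ in $L^2_{\rm loc}$. Multiply \eqref{NS} by $l/\sqrt\kappa$ and pass to the limit. We get $q_t+qq_y=Dq_{yy}$ in distributions, with $D>0$. For our $q$ the left side vanishes, while the right side is a nonzero measure on $y=0$. This is a contradiction.
\end{proof}

\section{Proof of Theorem \ref{thm2}: the exact error}

In this section $\mu$ and the solution are fixed, and constants may depend on them.

\subsection{Admissible data}
The solution is global by Theorem \ref{thm3}. We use the notation of Section \ref{sec:edge}. The time shift in \eqref{rescale} changes $\bar V$ by $O(\kappa/t)$. By \eqref{outer} and \eqref{ferr}, it is therefore enough to prove
\begin{equation}\label{goal}
\sup_{|y|\le t^{11/20}}|f_\eta|=(1+o(1))\Lambda_k(t)\qquad(t\to\infty).
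\end{equation}

\emph{The case $k\le-1$.} By Lemma \ref{lem:edge} and \eqref{Iasym}, for $|y|\le2t^{11/20}$ we have
\[
f(t,\eta)=f^0(t,\eta)-k\ln t-\Lambda^2/2+O(1),
\]
where
\[
f^0=\begin{cases}\min\{\eta^2/2,\ \Lambda^2/2+2|k|\ln\langle\eta\rangle\},&\eta<0,\\0,&\eta\ge0.\end{cases}
\]
The two expressions in the minimum meet at $\eta=-\Lambda+o(1)$, so $f^0$ has Lipschitz constant $\Lambda+o(1)$. Thus \eqref{SC} with $h=1$ gives $|f_\eta|\le\Lambda+O(1)$. On $[-\Lambda,-\Lambda+1]$ we have $f^0=\eta^2/2$. The mean value theorem gives a point of this interval at which $|f_\eta|\ge\Lambda-O(1)$. Since $\Lambda\to\infty$, \eqref{goal} follows.

\emph{The case $k>-1$.} Let $\Delta_\infty=\lim_{t\to\infty}\Delta(t,-Y)$ and $\Omega=\exp(-(\Delta-\Delta_\infty)/(2D))$. By Lemma \ref{lem:edge}, $\Omega$ is bounded on $-Y\le y\le t^{7/12}$. By \eqref{HJ},
\[
\mathcal L_k\Omega=O(t^{-6/5}),\qquad \mathcal L_k=\pa_t+H^k_y\pa_y-D\pa_y^2 .
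\]
Inequality \eqref{Psi} also holds for $\mathcal L_k$, and $\Psi=1$ at $y=t^{7/12}$. The positive function $\mathcal G=t^{-1/2}e^{-\eta^2/4}/\varphi$ is a quotient of two solutions of the heat equation, so $\mathcal L_k\mathcal G=0$. The asymptotics of $I_k$ give
\[
\mathcal G\le C\big(\langle\eta\rangle/\sqrt t\big)^{k+1}\to0\qquad\text{uniformly on }|y|\le Y.
\]
For any $t_1\ge T$, the maximum principle on $t\ge t_1$ yields
\[
|\Omega-1|\le\sup_{\tau\ge t_1}|\Omega(\tau,-Y(\tau))-1|+C\Psi+Ct_1^{-1/5}+C_{t_1}\mathcal G,
\]
where only the last constant depends on $t_1$. Let $t\to\infty$ and then $t_1\to\infty$. We find that $\Delta\to\Delta_\infty$ uniformly on $|y|\le2t^{11/20}$.

By \eqref{fk}, and because $f_k'$ is Lipschitz, $\Delta/D$ also satisfies \eqref{semi} and hence \eqref{SC}. Letting $t\to\infty$ and then $h\to0$ shows that $\Delta_\eta\to0$ uniformly on $|y|\le t^{11/20}$. Thus $f_\eta=f_k'+o(1)$ there. Since $\sup|f_k'|=\Lambda_k$, this proves \eqref{goal} and part (i).

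\subsection{General localized data}
Let $V$ be as in part (ii). By \eqref{weak} it stays in a compact set of states. We first show that all its $x$-derivatives are bounded uniformly in time. The norms in the next paragraph are taken on unit squares in the $(t,x)$ plane, uniformly in their position.

Multiply the momentum equation by $u$ and the temperature equation by $\theta$, each times the square of a cutoff. This bounds first $u_x$ and then $\theta_x$ in $L^2$. The function $\mathsf g=\mu v_x/v-u$ satisfies the damped equation
\begin{equation}\label{damped}
\mathsf g_t+\frac p\mu\,\mathsf g=\frac{R\theta_x}v-\frac{pu}\mu .
\end{equation}
Integrating it in time bounds $v$ in $L^\infty_tH^1_x$. Local energy estimates for the two parabolic equations then bound $(u,\theta)$ in $L^\infty_tH^1_x\cap L^2_tH^2_x$. Now \eqref{damped} bounds $v_x$ in $L^\infty$, and its $x$-derivative bounds $v$ in $L_t^\infty H^2_x$. Differentiating and alternating these two estimates bounds the derivatives of every order.

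Next multiply the scaled form of \eqref{entropy} by $e^{x-K_2t}$, first truncating the weight. If $K_2$ is large, Young's inequality gives
\[
\int e^{x-K_2t}|V-V_+|^2dx\le C.
\]
By interpolation, $V-V_+$ and each of its $x$-derivatives are $O(e^{-c_0\rho})$ for $x\ge2K_2t$. The same holds on the left. In the remaining region $\rho$ is comparable to $t$. There we interpolate on unit intervals between \eqref{weak} and the bounds on high derivatives. It follows that \eqref{apriori} holds for all sufficiently large $t$. Moreover, at every large time $T$, the first line of \eqref{data} holds with some $K$. The second line holds with $\alpha_\pm=0$, up to a term that decays exponentially in $x$. Such a term does not affect Step 1 of Lemma \ref{lem:Phi}.

We can now repeat Section 3 with constants that depend on the solution. Lemma \ref{lem:reg} applies because its lower bound on $T$ does not involve $K$. In each later step, $T$ must be large only in terms of constants obtained in earlier steps. The values at time $T$ enter that step only through the size of the barrier or as an initial value. We may therefore increase $T$ finitely many times, keeping the estimates already proved. This gives Lemmas \ref{lem:point}--\ref{lem:edge} and \eqref{outer} with $\alpha_\pm=0$. The proof of \eqref{goal} then applies without change, which proves part (ii).\qed

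\end{document}
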